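\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}

\title[A Short Proof of Glebe's Vanishing Theorem]{A Short Proof of the Vanishing of Chern Characters for Schatten $p$ Multiplicative Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An asymptotic homomorphism from a discrete group to unitary groups determines vector bundles over compact subsets of the classifying space. Glebe proved that their $k$th Chern characters are eventually zero if the multiplicative defects tend to zero in the unnormalized Schatten $p$-norm and $k\ge p$. We give a short proof of this theorem in full generality. Over each simplex of a nerve, the matrix that defines the bundle is an exactly flat projection plus a matrix of defects, and the resolvent identity turns this into a bound on the curvature.
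\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a countable discrete group and write $\|\cdot\|_p$ for the unnormalized Schatten $p$-norm. Functions $\rho_n:\Gamma\to U(m_n)$ form an \emph{asymptotic homomorphism in the $p$-norm} if each defect $\rho_n(g)\rho_n(h)-\rho_n(gh)$ tends to zero in that norm. The group is \emph{stable in the $p$-norm} if every such sequence can be corrected to a sequence of representations, with errors that tend to zero pointwise in the same norm. The cases $p=2$ and $p=\infty$ go by the names \emph{Frobenius stability}~\cite{DGLT} and \emph{matricial stability}.

Dadarlat~\cite{Dad} showed that, for a large class of groups, a nonzero element of $H^{2k}(\Gamma;\Q)$ with $k>0$ rules out matricial stability. His obstruction can be read off from the Chern character $\ch_k(E^Y_{\rho_n})\in H^{2k}(Y;\Q)$ of a vector bundle that $\rho_n$ defines over a compact set $Y\subseteq B\Gamma$; see Definition~\ref{bundle} and~\cite{DG}. For $k=1$ this invariant also detects failures of stability in the $p$-norms with $p>1$ \cite{Gnil,Gcup}. The following theorem of Glebe limits the degrees in which it can do so.

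\begin{theorem}[Glebe {\cite[Theorem 1.1]{Glebe}}]\label{main}
Let $\Gamma$ be a countable discrete group, $Y\subseteq B\Gamma$ a compact set, and $1\le p<\infty$. Let $\rho_n:\Gamma\to U(m_n)$ be functions with
$$\|\rho_n(gh)-\rho_n(g)\rho_n(h)\|_p\to0\quad\text{for all }g,h\in\Gamma.$$
Then, once $n$ is large enough, $\ch_k(E^Y_{\rho_n})=0$ for every integer $k\ge p$.
\end{theorem}

Examples of Dadarlat and Glebe for $\Z^{2k}$ show that the condition $k\ge p$ cannot be relaxed; see \cite{DG} and \cite[Section 1]{Glebe}. Our purpose is to give a short proof of Theorem~\ref{main}. The proof bounds the periods of $\ch_k$ by a constant times the $k$th power of the defect in the $k$-norm, so it also gives Glebe's dimension bound \cite[Corollary 1.2]{Glebe} directly, in the following form.

\begin{corollary}\label{dimension}
For each compact $Y\subseteq B\Gamma$ there are a finite set $S\subseteq\Gamma$ and $\delta>0$ with the following property. If $k\ge1$ and $\rho:\Gamma\to U(m)$ satisfies $\|\rho(g)\rho(h)-\rho(gh)\|_\infty<\delta m^{-1/k}$ for $g,h\in S$, then $\ch_k(E^Y_\rho)=0$.
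\end{corollary}

Section~2 recalls the bundle and the textbook facts that we use. Section~3 fixes norms for matrix-valued forms. Section~4 contains the curvature estimate, and Section~5 derives the two statements above from it. No result of \cite{Glebe} is used.

The plan of bounding the curvature in the $p$-norm and then applying H\"older's inequality and integrality is Glebe's. Its operator norm ancestor is the theory of almost flat bundles of Connes, Gromov, and Moscovici~\cite{CGM}. What changes here is the curvature estimate, which is the bulk of the original proof. The bundle is the range of a spectral idempotent $q$ of an almost idempotent matrix $a$. Glebe estimates $a^2-a$, $a-q$, their derivatives, and $a\,da\,da$ in a chain of six lemmas \cite[Section 4]{Glebe}. We instead compare $a$, one simplex at a time, with a projection $P$ whose curvature is \emph{exactly} zero. Since $P$ is its own spectral idempotent, a single resolvent identity controls $q-P$ together with its derivative. The projections on different simplices need not agree, because the curvature bound is pointwise. Two preliminary reductions disappear as well. We do not need $a$ to be self-adjoint, so $\rho_n$ does not have to be normalized. Also, $a$ is a polynomial on the nerve of the defining cover, so there is no passage through CW models and neighborhood retracts, and no comparison of different partitions of unity.

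Working simplex by simplex is familiar from the operator norm theory~\cite{PS,CD2,Hunger}. The closest earlier comparison that we know is due to Carri\'on and Dadarlat~\cite{CD1,CD2}, who approximate $a$ in operator norm by a global projection built from almost constant transition functions. Estimating spectral idempotents by the resolvent identity is standard perturbation theory~\cite{Kato}.

\section{Preliminaries}

For a matrix $b$, let $\|b\|_p=(\Tr(b^*b)^{p/2})^{1/p}$, and let $\|b\|_\infty$ be the operator norm. These norms are nonincreasing in $p\in[1,\infty]$, and they satisfy the H\"older inequalities \cite[Chapter 2]{Simon}
\begin{equation}\label{holder}
\|b_1b_2b_3\|_p\le\|b_1\|_\infty\|b_2\|_p\|b_3\|_\infty,
\qquad
|\Tr(b_1\cdots b_k)|\le\|b_1\|_k\cdots\|b_k\|_k.
\end{equation}

We use the definition of the bundle from \cite[Section 2]{Glebe}.

\begin{definition}\label{bundle}
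Fix an open cover $U_1,\dots,U_N$ of $Y$ over which the universal $\Gamma$-bundle is trivialized with constant transition functions $g_{ij}\in\Gamma$. Thus
$$g_{ij}g_{j\ell}=g_{i\ell}\quad\text{whenever }U_i\cap U_j\cap U_\ell\ne\emptyset.$$
If $U_i\cap U_j=\emptyset$, the value of $g_{ij}$ will not matter, and we set it to $1$. Fix continuous functions $\chi_i:Y\to[0,1]$ such that $\chi_i$ vanishes outside $U_i$ and $\sum_i\chi_i^2=1$. Given a function $\rho:\Gamma\to U(m)$, consider the block matrices
$$\big(\chi_i(y)\chi_j(y)\rho(g_{ij})\big)_{i,j=1}^N\in M_{Nm}(\C),\qquad y\in Y.$$
If their spectra miss the line $\re z=\frac12$, then $E^Y_\rho$ is the bundle of ranges of their spectral idempotents for the half-plane $\re z>\frac12$.
\end{definition}

Such data exist for every model of $B\Gamma$. Indeed, a classifying map to a simplicial model sends $Y$ into a finite subcomplex, and one can pull back the open stars of its vertices and the square roots of its barycentric coordinates. Our proof applies to any choice of the data, which we now regard as fixed. We measure the defect of $\rho$ by
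$$\eps_p(\rho)=\max\big\{\|\rho(g_{ij})\rho(g_{j\ell})-\rho(g_{i\ell})\|_p: U_i\cap U_j\cap U_\ell\ne\emptyset\big\},$$
where the indices need not be distinct.

\begin{proposition}[Chern--Weil]\label{CW}
Let $M\subseteq\R^N$ be open, let $q$ be a smooth function from $M$ to idempotent matrices, and let $E$ be the bundle of ranges of $q$. For $k\ge1$ and every smooth singular $2k$-cycle $c$ in $M$ with integer coefficients,
$$\langle k!\ch_k(E),c\rangle=\Big(\frac{\ii}{2\pi}\Big)^k\int_c\Tr\big((q\,dq\,dq)^k\big),$$
and this number is an integer.
\end{proposition}

This is the usual formula \cite[Appendix C]{MS} for the connection $s\mapsto q\,ds$, whose curvature is $q\,dq\,dq$. Integrality holds because $k!\ch_k$ is a polynomial with integer coefficients in the Chern classes.

\section{Matrix-Valued Forms}

\begin{definition}\label{norms}
Let $\sigma$ be a closed simplex smoothly embedded in $\R^N$. For a smooth matrix-valued function $b$ and a smooth matrix-valued $2$-form $F$ on $\sigma$, put
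$$|b|_p=\sup_{x,v}\big(\|b(x)\|_p+\|db_x(v)\|_p\big),\qquad\|F\|_p=\sup_{x,v,w}\|F_x(v,w)\|_p.$$
Here $x\in\sigma$, and $v,w$ are tangent to $\sigma$ at $x$ and have length at most $1$.
\end{definition}

The product rule and \eqref{holder} give
\begin{equation}\label{product}
|b_1b_2b_3|_p\le|b_1|_\infty|b_2|_p|b_3|_\infty.
\end{equation}

\begin{lemma}\label{trace}
If $\dim\sigma=2k$, then $\big|\int_\sigma\Tr(F^k)\big|\le(2k)!\vol(\sigma)\|F\|_k^k$.
\end{lemma}

\begin{proof}
On an orthonormal frame $v_1,\dots,v_{2k}$, the form $F^k$ is a signed sum of at most $(2k)!$ products of $k$ matrices $F(v_i,v_j)$. Apply \eqref{holder} to each product.
\end{proof}

\section{Almost Flatness in the $p$-norm}

\begin{definition}\label{nerve}
For each nonempty set of indices $I$ with $\bigcap_{i\in I}U_i\ne\emptyset$, let
$$\sigma_I=\Big\{x\in[0,1]^N:\ \sum_i x_i^2=1,\ x_i=0\text{ for }i\notin I\Big\}.$$
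The union $K$ of these simplices is the nerve of the cover, projected radially onto the unit sphere. It is a finite simplicial complex with smooth simplices, it does not depend on $\rho$, and $\chi=(\chi_1,\dots,\chi_N)$ maps $Y$ into $K$.

Given $\rho:\Gamma\to U(m)$, let $\gamma$ be the circle $|z-1|=\frac12$ and put
$$a(x)=\big(x_ix_j\rho(g_{ij})\big)_{i,j=1}^N,\qquad q(x)=\frac1{2\pi\ii}\oint_\gamma(z-a(x))^{-1}\,dz.$$
Then $q$ is a smooth idempotent on the open set $M$ of those $x\in\R^N$ for which the spectrum of $a(x)$ misses $\gamma$. Let $E_\rho$ be its bundle of ranges.
\end{definition}

Note that the matrix in Definition~\ref{bundle} is $a(\chi(y))$.

\begin{lemma}\label{flat}
On each simplex $\sigma_I$ there is a smooth family $P$ of orthogonal projections such that
$$P\,dP\,dP=0,\qquad|P|_\infty\le3,\qquad|a-P|_p\le3N\eps_p(\rho)\quad(1\le p\le\infty).$$
\end{lemma}

\begin{proof}
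Pick $\ell\in I$, and let $u(x)$ be the block column with entries $x_i\rho(g_{i\ell})$. Since $\rho$ takes unitary values and $\sigma_I$ lies in the unit sphere, on $\sigma_I$ we have
$$u^*u=\sum_ix_i^2=1,\qquad u^*du=(du^*)u=\sum_ix_i\,dx_i=0,\qquad du^*\,du=\sum_idx_i\wedge dx_i=0.$$
Hence $P=uu^*$ is an orthogonal projection, $P\,dP=u\,du^*$, and
$$P\,dP\,dP=u\,du^*\big((du)u^*+u\,du^*\big)=0.$$
Also $\|du(v)\|_\infty$ is the length of $v$, so $|P|_\infty\le3$.

On $\sigma_I$ the $(i,j)$ block of $a-P$ is zero unless $i,j\in I$, and in that case it is
$$x_ix_j\,\big(\rho(g_{ij})\rho(g_{j\ell})-\rho(g_{i\ell})\big)\rho(g_{j\ell})^*.$$
This is $x_ix_j$ times a constant matrix of $p$-norm at most $\eps_p(\rho)$. For $x$ and $v$ of length at most $1$, Cauchy--Schwarz gives $\sum_{i,j}\big(|x_ix_j|+|v_ix_j+x_iv_j|\big)\le3N$. Summing over the blocks proves the last inequality.
\end{proof}

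\begin{theorem}\label{curvature}
Suppose that $\eps_\infty(\rho)\le\frac1{12N}$. Then $K\subseteq M$, the bundle $E^Y_\rho$ is defined, and $E^Y_\rho=\chi^*(E_\rho|_K)$. Moreover, there is an absolute constant $C$ such that, on every simplex of $K$,
$$\|q\,dq\,dq\|_p\le CN\eps_p(\rho)\qquad(1\le p\le\infty).$$
\end{theorem}

\begin{proof}
Fix a simplex and take $P$ from Lemma~\ref{flat}, so that $|a-P|_\infty\le\frac14$ and $|a|_\infty\le4$. If $z$ has distance at least $\frac12$ from $\{0,1\}$, then $\|(z-P)^{-1}\|_\infty\le2$ at each point of the simplex. By the Neumann series, $z-a$ is invertible there and $\|(z-a)^{-1}\|_\infty\le4$. So the spectrum of $a$ lies in the open discs of radius $\frac12$ about $0$ and $1$, and $\gamma$ encloses exactly the part with $\re z>\frac12$. This proves the first three assertions.

Let $z\in\gamma$, and let $b$ be $a$ or $P$. From $d(z-b)^{-1}=(z-b)^{-1}\,db\,(z-b)^{-1}$ we get $|(z-b)^{-1}|_\infty\le B$, where $B=4+4^3$. As $\gamma$ has length less than $2\pi$, it follows that $|q|_\infty\le B$. Because $P$ is a projection, $P=\frac1{2\pi\ii}\oint_\gamma(z-P)^{-1}dz$, so the resolvent identity gives
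$$q-P=\frac1{2\pi\ii}\oint_\gamma(z-a)^{-1}(a-P)(z-P)^{-1}\,dz.$$
By \eqref{product}, therefore, $|q-P|_p\le B^2|a-P|_p\le3B^2N\eps_p(\rho)$. Finally, since $P\,dP\,dP=0$,
$$q\,dq\,dq=(q-P)\,dq\,dq+P\,d(q-P)\,dq+P\,dP\,d(q-P).$$
Evaluated on two tangent vectors of length at most $1$, the right side is a signed sum of six products. Each has one factor of $p$-norm at most $|q-P|_p$ and two factors of operator norm at most $B$. Thus we may take $C=18B^4$.
\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k\ge1$, and let $c=\sum_\sigma c_\sigma\sigma$ be a simplicial $2k$-cycle of $K$ with integer coefficients. If $\eps_\infty(\rho)\le\frac1{12N}$, then Proposition~\ref{CW}, Lemma~\ref{trace}, and Theorem~\ref{curvature} give
\begin{equation}\label{period}
|\langle k!\ch_k(E_\rho),c\rangle|\le(2k)!\Big(\sum_\sigma|c_\sigma|\vol(\sigma)\Big)\big(CN\eps_k(\rho)\big)^k,
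\end{equation}
and the left side is an integer. The right side depends on $\rho$ only through $\eps_k(\rho)$; in particular, it does not involve the dimension $m$.

Since $K$ is a finite complex, finitely many such cycles generate all the groups $H_{2k}(K;\Z)$ with $k\ge1$. Choose $0<\delta\le\frac1{12N}$ so that, for each of these cycles, the right side of \eqref{period} is less than $1$ whenever $\eps_k(\rho)<\delta$. If $\eps_k(\rho)<\delta$, then also $\eps_\infty(\rho)<\delta$, so \eqref{period} applies and $\ch_k(E_\rho|_K)$ vanishes on all the generators of degree $2k$. It is therefore zero in $H^{2k}(K;\Q)=\operatorname{Hom}(H_{2k}(K;\Z),\Q)$. Pulling back along $\chi$, we obtain, for every $k\ge1$ and every $\rho$,
\begin{equation}\label{gap}
\eps_k(\rho)<\delta\quad\Longrightarrow\quad\ch_k(E^Y_\rho)=0.
\end{equation}
Now $\eps_p(\rho_n)$ is a maximum of finitely many defects, so it tends to zero. As soon as it is less than $\delta$, we have $\eps_k(\rho_n)\le\eps_p(\rho_n)<\delta$ for all $k\ge p$, and \eqref{gap} finishes the proof.
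\end{proof}

\begin{proof}[Proof of Corollary~\ref{dimension}]
Let $S$ be the set of all $g_{ij}$, take $\delta$ from \eqref{gap}, and use the inequality $\eps_k(\rho)\le m^{1/k}\eps_\infty(\rho)$.
\end{proof}

\end{document}
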